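\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Xr}{{\mathcal X}_{\rm rad}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sa}{{\mathsf a}}
\newcommand{\sz}{{\mathsf z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The threshold for global existence]{Non-local inequalities and the threshold for global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $\partial_t u=\{(-\triangle)^{-1}u\}\triangle u+\alpha u^2$ on $\R^3$, global existence was known up to $\alpha=1$, and blow-up had been conjectured beyond that value. We find the true threshold for radial non-increasing data. There is a number $\alpha_*\in[\frac{26}{9},\frac{18}{5}]$ such that every solution with bounded integrable data of this kind is global if $\alpha\le\alpha_*$, while every non-zero one blows up in finite time if $\alpha>\alpha_*$. Without any symmetry we prove global existence for $\alpha<\frac{458}{245}$.
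\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{eq}
\partial_t u=a\,\triangle u+\alpha u^2,\qquad u(0,x)=u_0(x)\ge0,\qquad (t,x)\in[0,\infty)\times\R^3,
\end{equation}
where $\alpha\ge0$ and
\[
a=(-\triangle)^{-1}u=G*u,\qquad G(x)=\frac1{4\pi|x|}.
\]
The mass obeys $\frac{d}{dt}\int u=(\alpha-1)\int u^2$, so it grows when $\alpha>1$. If $u$ is a solution, then so is $\lambda u(\lambda t,\mu x)$ for all $\lambda,\mu>0$. In particular no norm of the data can play the role of a small parameter.

Krieger and Strain \cite{KS} proposed \eqref{eq} as an isotropic model for the spatially homogeneous Landau equation
\[
\partial_tf=(a^{ij}*f)\,\partial_i\partial_jf+f^2,\qquad a^{ij}(v)=\frac1{8\pi|v|}\Big(\delta_{ij}-\frac{v_iv_j}{|v|^2}\Big).
\]
They obtained global radial non-increasing solutions for $\alpha<\frac23$. Gressman, Krieger and Strain \cite{GKS} reached $\alpha<\frac{74}{75}$. The case $\alpha=1$ was treated by Gualdani and Guillen \cite{GG} for radial non-increasing data, and by Gualdani and Zamponi \cite{GZ} for even weak solutions. Bowman and Ji \cite{BJ} then removed the symmetry at $\alpha=1$, adapting the Fisher information method of Guillen and Silvestre \cite{GS}. See \cite{GGN} for a recent account. With $\la x\ra=\sqrt{1+|x|^2}$, the results closest to ours are the following.

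\begin{theorem}[\cite{GKS}, \cite{BJ}]\label{thm:old}
Problem \eqref{eq} has a global solution in each of these cases.
\begin{itemize}
\item[(a)] $\alpha<\frac{74}{75}$, and $u_0\in L^1\cap L^{2+\delta}$ is positive, radial and non-increasing, with $\triangle(\la x\ra^{1/2}u_0)\in L^2$.
\item[(b)] $\alpha=1$, and $u_0\in L^\infty$ has finite Fisher information and sufficiently many finite moments.
\end{itemize}
\end{theorem}

It was conjectured in \cite{KS} that $\alpha=1$ is the threshold, with finite time blow-up for $\alpha>1$, and the analogous blow-up statement was proved there for the Dirichlet problem on a ball. For the Landau equation with $f^2$ replaced by $\alpha f^2$, Chen \cite{Chen} showed that blow-up does occur when $\alpha$ is slightly larger than $1$. For \eqref{eq} on $\R^3$ we know of no earlier global existence or blow-up theorem with $\alpha>1$. We will see that the conjecture is false.

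Let $\X$ be the set of non-zero $f\in L^1(\R^3)$ with $0\le f\le N\la x\ra^{-3}$ for some $N$. Let $\Xr$ consist of its radial non-increasing elements. Every non-zero bounded integrable radial non-increasing function lies in $\Xr$, so $\Xr$ contains the data of Theorem \ref{thm:old}(a). A \emph{solution} on $[0,T)$ is a non-negative $u\in C([0,T);L^1)$ which is classical for $t>0$ and for which $\la x\ra^3u$ is bounded on compact time intervals. Each $u_0\in\X$ generates a unique maximal solution (Proposition \ref{prop:local}).

\begin{theorem}\label{thm:main}
There is a number $\alpha_*$ with $\frac{26}{9}\le\alpha_*\le\frac{18}{5}$ such that the following holds for every $u_0\in\Xr$.
\begin{itemize}
\item[(i)] If $0\le\alpha<\alpha_*$, the solution is global, and with $C_\alpha$ depending only on $\alpha$,
\[
\|u(t)\|_{L^\infty}\le\frac{C_\alpha\|u_0\|_{L^\infty}}{1+t\|u_0\|_{L^\infty}}.
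\]
\item[(ii)] If $\alpha=\alpha_*$, the solution is global and uniformly bounded.
\item[(iii)] If $\alpha>\alpha_*$, then $\|u(t)\|_{L^\infty}$ blows up in finite time.
\end{itemize}
Moreover, $\alpha_*$ is the only $\alpha\ge0$ for which \eqref{eq} has a solution of the form $U(e^{-ct}x)$ with $U\in\Xr$ and $c\in\R$.
\end{theorem}

We can also go beyond $\alpha=1$ with no symmetry assumption.

\begin{theorem}\label{thm:general}
If $0\le\alpha<\frac{458}{245}=1.869\ldots$ and $u_0\in\X$, then the solution is global and $\|u(t)\|_{L^{5/2}}$ is non-increasing.
\end{theorem}

For non-radial data the range $\frac{458}{245}\le\alpha\le\alpha_*$ remains open. We also do not know a closed form for $\alpha_*$.

Each theorem rests on a non-local inequality. For Theorem \ref{thm:general} it is
\begin{equation}\label{third}
\int u^{p+1}\le\frac13\Big(\frac{p+1}{p}\Big)^2\int a\,|\nabla u^{p/2}|^2,
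\end{equation}
which is the inequality of \cite{GKS} with its constant divided by three. For Theorem \ref{thm:main} it is a pointwise inequality
\begin{equation}\label{pointwise}
u\ge K\,\Phi(w/K)
\end{equation}
or its reverse. Here $w(t,r)$ is the average of $u$ over $\{|x|<r\}$, the amplitude $K$ depends on time, and $\Phi$ is a fixed function. We prove that such inequalities are propagated by \eqref{eq}. Barriers for the mass in a ball were used in \cite{GG}. Inequality \eqref{pointwise} instead compares the \emph{slope} of $w$ with that of all dilates of one profile, in the spirit of the steepness comparison of Kolmogorov, Petrovskii and Piskunov \cite{KPP}. It bounds $w$ from above inside any given radius and from below outside it, and this gives both non-local terms in the equation for $w$ a favorable sign.

Sections \ref{sec:lp} and \ref{sec:avg} record the basic identities, and Section \ref{sec:local} contains the local theory. Section \ref{sec:ineq} proves \eqref{third} and the propagation of \eqref{pointwise}. The functions $\Phi$ are constructed in Section \ref{sec:barriers}. Theorems \ref{thm:main} and \ref{thm:general} are deduced in Section \ref{sec:impl}. Throughout, $C$ is a positive constant which may change from line to line, $r=|x|$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$.

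\subsection{Computations regarding weighted $L^q$ norms}\label{sec:lp}
Let $q\ge2$, and let $\omega>0$ satisfy $|\nabla\omega|+|\triangle\omega|\le C\omega$. Integrating by parts and using $\triangle a=-u$, we find
\begin{multline}\label{energy}
\frac d{dt}\int\omega u^q=-\frac{4(q-1)}q\int\omega a|\nabla u^{q/2}|^2+(q\alpha-1)\int\omega u^{q+1}\\
-\int a\,(2\nabla u^q\cdot\nabla\omega+u^q\triangle\omega).
\end{multline}
Since $a$ and $u$ are bounded, the usual cut-off argument justifies \eqref{energy} whenever $\int\omega u^q$ is locally bounded in time. It also shows that the first term on the right is then locally integrable in time.

\subsection{Computations regarding radial averages}\label{sec:avg}
For radial $f$ write $\overline f(r)=3r^{-3}\int_0^rf(s)s^2\,ds$. For radial $u$ put $w=\overline u$ and $z=\overline{u^2}$. Then $z\ge w^2$ and
\begin{equation}\label{avg}
rw_r=3(u-w),\qquad a_r=-\frac{rw}3,\qquad a(r)=\frac13\int_r^\infty s\,w(s)\,ds.
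\end{equation}
Since $a\triangle u+u^2=\operatorname{div}(a\nabla u-u\nabla a)$, we have
\begin{equation}\label{weq}
\overline{a\triangle u+\alpha u^2}=\frac{3au_r}r+uw+(\alpha-1)z.
\end{equation}
For a solution, this expression is $\partial_tw$. Identity \eqref{weq} remains true if a constant is added to $a$. Finally, \eqref{avg} gives $r^2\triangle w=3ru_r-2rw_r$. So for any $C^2$ function $\Phi$, the difference $P=u-\Phi(w)$ satisfies
\begin{equation}\label{lapP}
r^2\Big(\triangle u-\frac{3\Phi'(w)u_r}r\Big)=r^2\triangle P+9(w-u)^2\Phi''(w)+6(w-u)\Phi'(w).
\end{equation}

\section{Local solutions}\label{sec:local}

Local theories in other classes are given in \cite{KS,BJ}. We need the following version. The linear parabolic theory that we use can be found in \cite{LSU}.

\begin{proposition}\label{prop:local}
Let $\alpha\ge0$ and $u_0\in\X$. Then \eqref{eq} has a unique maximal solution, defined on an interval $[0,T^*)$, and it has these properties.
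\begin{itemize}
\item[(a)] With $T_0=(4(\alpha+1)\|u_0\|_\infty)^{-1}$, we have $T^*>T_0$ and $u\le2\|u_0\|_\infty$ on $[0,T_0]$. Hence $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$ if $T^*<\infty$.
\item[(b)] For $t>0$, $u$ is positive and smooth in $x$. It is continuous up to $t=0$ if $u_0$ is continuous. On compact time intervals, $C^{-1}\la x\ra^{-1}\le a\le C$.
\item[(c)] If $u_0\in\Xr$, then $u$ is radial and $u_r<0$ for $t,r>0$.
\item[(d)] Let $\tilde u$ be a solution with the same data and parameter $\tilde\alpha\ge0$. If both solutions exist on $[0,T]$, then $\|\la x\ra(u-\tilde u)(t)\|_2\le C|\alpha-\tilde\alpha|$ there. The constant depends only on $u_0$, $T$, and upper bounds for $\alpha,\tilde\alpha,u,\tilde u$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The linear problem.} Let $v(t)\ge0$ be bounded in $L^1\cap L^\infty$, and suppose $b=G*v\ge C^{-1}\la x\ra^{-1}$. Then $b$ and $\nabla b$ are bounded, and
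\[
\partial_tu=b\triangle u+\alpha vu=\operatorname{div}(b\nabla u-u\nabla b)+(\alpha-1)vu,\qquad u(0)=u_0,
\]
is locally uniformly parabolic. It has a weak solution in $L^\infty_t(L^2\cap L^\infty)$, unique by the $L^2$ energy estimate. This solution is the limit of solutions of Dirichlet problems on large balls with $v$ and $u_0$ mollified. If $u_0\le N\la x\ra^{-3}$, the maximum principle gives
\begin{equation}\label{lin1}
0\le u\le\|u_0\|_\infty e^{\alpha t\sup v},\qquad u\le Ne^{C_0t}\la x\ra^{-3}.
\end{equation}
Next use
\[
\frac d{dt}\int u\phi=\int u\,\big(b\triangle\phi+2\nabla b\cdot\nabla\phi+(\alpha-1)v\phi\big)
\]
with cut-offs of $\phi=1$ and of $\phi=\la x\ra^{-1}$. This yields
\begin{equation}\label{lin2}
\|u(t)\|_1=\|u_0\|_1+(\alpha-1)\int_0^t\!\!\int uv,\qquad\int\frac{u}{\la x\ra}\ge e^{-C_0t}\int\frac{u_0}{\la x\ra}.
\end{equation}
Here $C_0$ depends only on upper bounds for $\alpha$ and for the $L^1\cap L^\infty$ norm of $v$. In particular $u\in C_tL^1$.

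If $v$ and $u_0$ are radial and non-increasing, then $u$ is radial, and $\psi=u_r/r$ satisfies
\begin{equation}\label{psi}
\partial_t\psi=b\Big(\psi_{rr}+\frac4r\psi_r\Big)+b_r\psi_r+\Big(\frac{3b_r}r+\alpha v\Big)\psi+\frac{\alpha uv_r}r.
\end{equation}
This is a parabolic equation for a radial function on $\R^5$. In the Dirichlet approximations $\psi\le0$ on the parabolic boundary. Hence $u$ is non-increasing in $r$.

\emph{Existence.} Consider the functions $v$ on $[0,T_0]\times\R^3$ with $0\le v\le2\|u_0\|_\infty$ and $\|v(t)\|_1\le2\|u_0\|_1$ which also satisfy the second bounds in \eqref{lin1} and \eqref{lin2}. They form a non-empty closed convex subset of $L^2_{t,x}$. For such $v$ we have $G*v\ge C^{-1}\la x\ra^{-1}$, because $|x-y|\le\la x\ra\la y\ra$. By \eqref{lin1} and \eqref{lin2}, the map $v\mapsto u$ preserves this set. Its image is precompact by the De Giorgi--Nash estimates and the uniform decay, and it is continuous by linear uniqueness. Schauder's theorem gives a fixed point.

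For $t>0$ the fixed point is locally H\"older continuous, and therefore so is $a$. Schauder estimates and the strong maximum principle then give (b). If $u_0\in\Xr$, we restrict the set to radial non-increasing $v$ and apply the strong maximum principle to \eqref{psi}. This gives (c).

\emph{Uniqueness and} (d). Every solution solves the linear problem with $v=u$, so it obeys \eqref{lin1}, \eqref{lin2} and the bounds on $a$ in (b). By \eqref{energy} with $q=2$ and $\omega=\la x\ra^3$, the function $\Gamma(t)=\|\la x\ra\nabla\tilde u\|_2$ belongs to $L^2(0,T)$. Put $f=u-\tilde u$, $h=G*f$ and $Y=\|\la x\ra f\|_2^2$. The Cauchy--Schwarz and Hardy inequalities give
\[
|h|\le CY^{1/2}\la x\ra^{-1/2},\qquad\|\nabla h\|_2\le CY^{1/2}.
\]
We multiply
\[
\partial_tf=a\triangle f+h\triangle\tilde u+\alpha(u+\tilde u)f+(\alpha-\tilde\alpha)\tilde u^2
\]
by $\la x\ra^2f$ and integrate. With $D=\|\la x\ra^{1/2}\nabla f\|_2$, the first term contributes at most $-C^{-1}D^2+CY$. The second contributes
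\[
-\int h\,\nabla\tilde u\cdot\nabla(\la x\ra^2f)+\int\tilde u\,\operatorname{div}(\la x\ra^2f\nabla h)\le C(1+\Gamma)(Y^{1/2}D+Y),
\]
where we used $\tilde u\le C\la x\ra^{-3}$. Thus $Y'\le C(1+\Gamma^2)Y+C|\alpha-\tilde\alpha|^2$, and Gronwall's lemma gives (d) and uniqueness. Restarting the construction gives (a).
\end{proof}

\section{The non-local inequalities}\label{sec:ineq}

\subsection{The integral inequality}

\begin{lemma}\label{lem:third}
Let $u,F\ge0$ and $\psi\in C^1_c(\R^3)$ satisfy $|\nabla\psi|\le\sqrt u\,F$. Then
\[
3\int\psi^2\le\int(G*u)\,F^2.
\]
\end{lemma}

Taking for $\psi$ cut-offs of $u^{(p+1)/2}$ gives \eqref{third}. The proof combines the symmetrization argument of \cite{GKS} with a reflection kernel, like the one in H\'elein's calibration proof of the isoperimetric inequality \cite{H}. The gain comes from allowing a kernel that is not positive semi-definite.

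\begin{proof}
Let
\[
R^{ij}(x)=G(x)\Big(\delta_{ij}-\frac{2x_ix_j}{|x|^2}\Big)=4a^{ij}(x)-G(x)\delta_{ij}.
\]
Since $a^{ij}=\partial_i\partial_j|x|/8\pi$, we have $-\partial_i\partial_ja^{ij}=-\triangle G=\delta_0$. Hence $-\partial_i\partial_jR^{ij}=3\delta_0$. The matrix $R/G$ is orthogonal, so
\begin{align*}
3\int\psi^2&=\iint R^{ij}(x-y)\,\partial_i\psi(x)\,\partial_j\psi(y)\,dx\,dy\\
&\le\iint G(x-y)\,\sqrt{u(y)}F(x)\,\sqrt{u(x)}F(y)\,dx\,dy\\
&\le\iint G(x-y)\,u(y)F(x)^2\,dx\,dy.\qedhere
\end{align*}
\end{proof}

\subsection{Profiles}
A \emph{profile} is a continuous radial function $U$, together with a radius $\rho\in(0,\infty]$, such that:
\begin{itemize}
\item $U$ is smooth and positive for $r<\rho$, and vanishes for $r\ge\rho$;
\item $U(0)=1$, $\triangle U(0)<0$, and $U'<0$ on $(0,\rho)$;
\item $\int_0^\infty rU\,dr<\infty$.
\end{itemize}
The average $W=\overline U$ is a decreasing $C^1$ diffeomorphism from $(0,\infty)$ onto $(0,1)$. Put $Z=\overline{U^2}$. We define three functions of a variable $w\in(0,1)$ by
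\[
\Phi(W(r))=U(r),\qquad\sa(W(r))=r^{-2}(G*U)(r),\qquad\sz(W(r))=Z(r),
\]
and we set $\Phi(1)=1$ and $g(w)=w-\Phi(w)$. Then $g>0$ on $(0,1)$. Let $w_\rho=W(\rho)$, which is $0$ if $\rho=\infty$. The function $\Phi$ vanishes on $(0,w_\rho]$. On $(w_\rho,1)$ it is smooth with $\Phi'>0$, and there we define
\begin{gather*}
\cD=9g^2\Phi''+6g\Phi',\qquad\cE=w\Phi'-\Phi,\\
\cN_\beta=\sa\,\cD-\Phi\,\cE-(\beta-1)(\Phi'\sz-\Phi^2).
\end{gather*}
Taylor expansion at $r=0$ shows that $\Phi'(w)\to\frac53$ as $w\uparrow1$, and that
\begin{equation}\label{Lambda}
\Lambda:=-(G*U)(0)\,\triangle U(0)=10\lim_{w\uparrow1}(1-w)\,\sa(w).
\end{equation}

We note three elementary facts. First, since $\Phi\le w$,
\begin{equation}\label{gain}
\Phi'z-\Phi^2\ge\frac zw\,\cE\qquad\text{whenever }z\ge w^2.
\end{equation}
This applies in particular to $z=\sz(w)$.

Second, let $\sigma=-rU'/U$. Then
\begin{equation}\label{Epos}
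\sigma'>0\text{ on }(0,\rho)\quad\Longrightarrow\quad\cE>0\text{ on }(w_\rho,1).
\end{equation}
Indeed, $W/U=3\int_0^1\frac{U(sr)}{U(r)}s^2\,ds$ then has a positive derivative in $r$, and $(\Phi/w)'=\cE/w^2$.

Third, let $A$ be $G*U$ plus a constant, and let $H=A\triangle U+\beta U^2$. By \eqref{weq} and \eqref{lapP}, at $w=W(r)$ with $0<r<\rho$ we have
\begin{equation}\label{Hid}
H-\Phi'\,\overline H=\frac A{r^2}\,\cD-\Phi\,\cE-(\beta-1)(\Phi'\sz-\Phi^2).
\end{equation}
The right side is $\cN_\beta$ when $A=G*U$. Also $\overline{rU'}=rW'$, so $rU'=\Phi'\,\overline{rU'}$. In other words, the left side of \eqref{Hid} does not see multiples of the dilation term $rU'$.

The next lemma controls the two non-local quantities $a$ and $z$.

\begin{lemma}\label{lem:compare}
Let $u\in\Xr$ be smooth, positive and strictly decreasing in $r$, and let $U$ be a profile.
\begin{itemize}
\item[(a)] Suppose $u(0)\le1$ and $u\ge\Phi(w)$ everywhere. Then $a\ge r^2\sa(w)$ and $z\le\sz(w)$ for all $r>0$. If $u(0)=1$, then $-a(0)\triangle u(0)\ge\Lambda$.
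\item[(b)] Suppose $u\le\Phi(w)$ wherever $w<1$. Then $a\le r^2\sa(w)$ and $z\ge\sz(w)$ wherever $r>0$ and $w<1$. If $u(0)=1$, then $-a(0)\triangle u(0)\le\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r_0>0$ with $w(r_0)<1$. Dilating $u$ does not change the values of $u$, $w$, $z$ and $a/r^2$ at corresponding points. So we may assume $w(r_0)=W(r_0)$. Where $w<1$, \eqref{avg} gives
\[
r\,\partial_r\log\frac{W^{-1}(w(r))}r=\frac{\Phi(w)-u}{g(w)}.
\]
In case (a) it follows that $w\le W$ on $(0,r_0)$ and $w\ge W$ on $(r_0,\infty)$. In case (b) the opposite inequalities hold; they are trivial where $w\ge1$. Now use
\begin{gather*}
a(r_0)-(G*U)(r_0)=\frac13\int_{r_0}^\infty s\,(w-W)\,ds,\\
r_0^3\,(z-Z)(r_0)=-\int_0^{r_0}(u+U)'\,(w-W)\,s^3\,ds,
\end{gather*}
together with $(u+U)'\le0$. If $u(0)=1$, multiply the inequality for $a$ by $(1-w)/r^2$ and let $r\to0$. Since $(1-w)/r^2\to-\triangle u(0)/10$, the last claims follow from \eqref{Lambda}.
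\end{proof}

Now let $u$ be a radial solution. Let $K(t)>0$ solve $K'=\kappa K^2$ with $\kappa$ constant, and put
\[
P=u-K\Phi(w/K).
\]
The scaling $u\mapsto\lambda u(\lambda t,x)$, $K\mapsto\lambda K(\lambda t)$ preserves $\kappa$. Hence we may normalize $K=1$ at any one time. At that time $\partial_tP=\partial_tu-\Phi'\partial_tw+\kappa\cE$. By \eqref{weq} and \eqref{lapP}, at a point where $r>0$, $P=0$ and $w_\rho<w<1$ we get
\begin{equation}\label{Pt}
\partial_tP=a\triangle P+\frac a{r^2}\,\cD-\Phi\,\cE-(\alpha-1)(\Phi'z-\Phi^2)+\kappa\,\cE.
\end{equation}

This motivates the following definitions, in which $\beta\ge1$.
\begin{itemize}
\item A profile is a \emph{lower barrier for $\beta$} if $\rho<\infty$, $\Lambda\ge\beta$, and $\cE>0$, $\cN_\beta\ge0$ on $(w_\rho,1)$.
\item A profile is an \emph{upper barrier for $\beta$} if $\rho=\infty$, $U+r|U'|=O(r^{-9})$ at infinity, $\Lambda\le\beta$, and $\cE>0$, $\cD>0$, $\cN_\beta\le0$ on $(0,1)$.
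\end{itemize}
By \eqref{gain}, a lower barrier automatically has $\cD>0$.

\subsection{Lower barriers and global existence}

\begin{proposition}\label{prop:lower}
Let $U$ be a lower barrier for some $\beta>\alpha$, and put $\eps=(\beta-\alpha)w_\rho$. Suppose $u_0\in\Xr$ is continuous, $u_0(0)<K_0$, and $u_0>K_0\Phi(\overline{u_0}/K_0)$ everywhere. Then the solution is global, and
\[
\|u(t)\|_\infty<K(t):=(K_0^{-1}+\eps t)^{-1}.
\]
\end{proposition}

\begin{proof}
We claim that the inequalities $u(t,0)<K(t)$ and $P>0$ persist on $[0,T^*)$. The proposition then follows from Proposition \ref{prop:local}(a).

On compact time intervals $w\le C\la r\ra^{-3}$, so $P=u>0$ for large $r$. If the claim is false, there is therefore a first time $t_1>0$ at which it fails. Normalize $K(t_1)=1$. At this time Lemma \ref{lem:compare}(a) applies.

If $u(t_1,0)=1$, then $\partial_tu(t_1,0)\ge K'=-\eps$. But the equation and the lemma give $\partial_tu(t_1,0)\le\alpha-\beta<-\eps$.

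So $u(t_1,0)<1$. Then $P(t_1,0)>0$, and $P(t_1,r_0)=0$ for some $r_0>0$. At this point $w_\rho<w<1$, $\triangle P\ge0$ and $\partial_tP\le0$. On the other hand, \eqref{Pt}, the lemma and \eqref{gain} give
\[
\partial_tP\ge\cN_\beta+(\beta-\alpha)(\Phi'z-\Phi^2)-\eps\cE\ge\big((\beta-\alpha)w-\eps\big)\cE>0.
\]
This is a contradiction.
\end{proof}

\subsection{Upper barriers and blow-up}

\begin{proposition}\label{prop:upper}
If there is an upper barrier for some $\beta<\alpha$, then $T^*<\infty$ for every $u_0\in\Xr$.
\end{proposition}

\begin{proof}
The barrier $U$ is integrable. Hence $W$ is comparable to $\la r\ra^{-3}$, and $\mu w\le\sz(w)\le w$ for some $\mu\in(0,1]$. For $w\le\frac14$ we also have
\begin{equation}\label{small}
\sa\le Cw,\qquad\Phi\le w\Phi',\qquad\Phi'=\frac{r|U'|}{3(W-U)}\le Cw^2.
\end{equation}
Put $\theta=(\alpha-\beta)\mu$ and $\eps=\theta/4$. To accommodate slowly decaying data, we first give the barrier a heavy tail. We will construct a profile $\tilde U$ with $\tilde\rho=\infty$ whose associated quantities, marked by tildes, satisfy
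\begin{equation}\label{goal}
\inf_{0<w<1}\frac{\tilde\Phi(w)}w>0,\qquad\tilde\cD>0,\qquad\tilde\cN_\alpha+\eps\tilde\cE<0,\qquad\tilde\Lambda<\alpha-\eps.
\end{equation}

\emph{Step 1: the modified profile.} Let $0\le\chi\le1$ be smooth, with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,1]$. For small $\eta\in(0,\frac18]$ set
\[
\gamma=1-\eta\chi,\qquad\tilde\Phi=w-\gamma g.
\]
In Steps 1 and 2 the constants $C$ are independent of $\eta$. On $[\frac12,1)$ we have $\tilde\Phi=\Phi$. As $\eta\to0$, $\tilde\Phi\to\Phi$ in $C^2$ on compact subsets of $(0,1)$. On $(0,\frac14]$,
\begin{equation}\label{tail}
\begin{gathered}
\tilde\Phi=(1-\eta)\Phi+\eta w,\qquad\tilde\cE=(1-\eta)\cE,\\
\tilde\cD=(1-\eta)^3\cD+6\eta(1-\eta)\,g\,\big((1-\eta)\Phi'+1\big).
\end{gathered}
\end{equation}
So for small $\eta$ we have $\tilde\Phi'>0$, and the first two properties in \eqref{goal} hold.

Let $W(R)=\frac12$. Define $\phi$ by $\phi(r)=r$ for $r\le R$ and $r\phi'=\gamma(W(\phi))\,\phi$ for $r\ge R$. Then $\tilde W=W\circ\phi$ satisfies $r\tilde W'=3(\tilde\Phi(\tilde W)-\tilde W)$. It is thus the average of $\tilde U=\tilde\Phi(\tilde W)$. Since $\tilde U\le C\la r\ra^{-3(1-\eta)}$, this is a profile, and its associated function is $\tilde\Phi$.

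Fix $r>0$, and put $\xi=\phi(r)$, $w=W(\xi)$ and $\xi_0=\max\{\xi,R\}$. For $s\ge r$ and $y=\phi(s)$, the bound $1\le1/\gamma\le1+2\eta$ gives
\[
\frac sr\le\frac y\xi\,\max\Big\{1,\frac y{\xi_0}\Big\}^{2\eta}.
\]
We change variables in $\tilde\sa(w)=\frac1{3r^2}\int_r^\infty s\,W(\phi(s))\,ds$ and use that $W$ is comparable to $\la y\ra^{-3}$. The result is
\begin{equation}\label{atilde}
\tilde\sa(w)\le\frac{1+2\eta}{3\xi^2}\int_\xi^\infty y\,W(y)\max\Big\{1,\frac y{\xi_0}\Big\}^{4\eta}dy\le(1+C\eta)\,\sa(w).
\end{equation}
By \eqref{Lambda}, $\tilde\Lambda\le(1+C\eta)\beta$, which is less than $\alpha-\eps$ for small $\eta$.

Next, $\phi(s)\le s$ and $\tilde\Phi\ge\Phi$, so $\tilde U\ge U$. Therefore $r^3\tilde\sz(w)\ge\xi^3\sz(w)$. Since $r/\xi\le\max\{1,\xi/R\}^{2\eta}$, we get
\begin{equation}\label{ztilde}
\tilde\sz(w)\ge(w/C)^{2\eta}\,\sz(w)\ge C^{-1}w^{3/2}.
\end{equation}

\emph{Step 2: the third property in \eqref{goal}.} Let $w\le\frac14$. From $\cN_\beta\le0$, \eqref{small} and \eqref{tail} we have
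\[
\sa\cD\le\Phi'\big(w^2+(\beta-1)\sz\big),\qquad\tilde\cD\le\cD+C\eta w,\qquad\tilde\Phi^2\le2w^2\Phi'+2\eta w^2.
\]
Together with \eqref{atilde}, these give
\begin{align*}
\tilde\cN_\alpha+\eps\tilde\cE\le{}&\Phi'\big\{(\beta-1)\sz-(1-\eta)(\alpha-1)\tilde\sz+(C\eta+Cw+\eps)w\big\}\\
&+\eta\big\{Cw^2-(\alpha-1)\tilde\sz\big\}.
\end{align*}
Let $w\le w_0$, where $w_0$ is small and independent of $\eta$. By \eqref{ztilde} the second line is at most $-C^{-1}\eta w^{3/2}$. There are two cases.
\begin{itemize}
\item If $w<\eta$, the first line is at most $Cw^3\le C\eta w^2$. The sum is negative once $w_0$ is small enough.
\item If $\eta\le w\le w_0$, then $(w/C)^{2\eta}\ge(\eta/C)^{2\eta}=1-o(1)$ as $\eta\to0$. So the first brace is at most $(-\theta+Cw_0+\eps+o(1))w$, which is negative for small $w_0$ and $\eta$.
\end{itemize}
Now fix $w_0$. On $[w_0,1)$ the functions $\Phi'$ and $\sa\cD$ are bounded, the latter because $\cD>0$ and $\cN_\beta\le0$. By \eqref{atilde}, \eqref{ztilde} and \eqref{gain}, uniformly on this interval as $\eta\to0$,
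\[
\tilde\cN_\alpha+\eps\tilde\cE\le\cN_\beta-(\alpha-\beta)(\Phi'\sz-\Phi^2)+\eps\cE+o(1)\le-\tfrac34\theta\,\cE+o(1).
\]
Since $\cE>0$ and $\cE\to\frac23$ as $w\uparrow1$, this is negative for small $\eta$. We fix such an $\eta$, and \eqref{goal} is proved.

\emph{Step 3: comparison.} Fix $t_0\in(0,T^*)$. Put
\[
K(t)=\big(K_0^{-1}-\eps(t-t_0)\big)^{-1},\qquad P=u-K\tilde\Phi(w/K).
\]
We claim that if $K_0$ is small, then as long as $u$ and $K$ are both defined,
\begin{equation}\label{claim}
u(t,0)>K(t),\qquad\text{and}\qquad P<0\ \text{ wherever }w\le K.
\end{equation}
This forces $T^*\le t_0+(\eps K_0)^{-1}$.

By monotonicity $r^3u(t,r)\le C\int_{|x|>r/2}u$. Since $u\in C_tL^1$, it follows that $u/w\to0$ as $r\to\infty$, uniformly on compact time intervals. By the first property in \eqref{goal}, $P<0$ wherever $w\le K$ and $r$ exceeds a radius that does not depend on $K$. If $K_0$ is small, then $w(t_0,r)\le K_0$ only beyond that radius. So \eqref{claim} holds at $t_0$, and if it fails there is a first time $t_1>t_0$ at which it does. Normalize $K(t_1)=1$. At this time Lemma \ref{lem:compare}(b) applies to $\tilde U$.

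If $u(t_1,0)=1$, then $\partial_tu(t_1,0)\le K'=\eps$. But the lemma gives $\partial_tu(t_1,0)\ge\alpha-\tilde\Lambda>\eps$.

Otherwise there is $r_0>0$ at which $w\le1$ and $P\ge0$. Since $u<w$ there, we must have $w<1$. Hence $P=0$, $\triangle P\le0$ and $\partial_tP\ge0$ at this point. But \eqref{Pt}, the lemma and \eqref{goal} give $\partial_tP\le\tilde\cN_\alpha+\eps\tilde\cE<0$. This contradiction proves \eqref{claim}.
\end{proof}

\section{The barriers}\label{sec:barriers}

\subsection{Two explicit barriers}

\begin{lemma}\label{lem:explicit}
The function $(1-r^2/26)_+^{26}$ is a lower barrier for $\frac{26}9$. The function $(1+r^2/6)^{-6}$ is an upper barrier for $\frac{18}5$.
\end{lemma}

\begin{proof}
Let $n=26$ or $n=-6$. For $r<\rho$ write
\[
\xi=r^2,\qquad h=1-\frac\xi n,\qquad U=h^n,\qquad\beta=\frac{3n}{n+1},\qquad\delta=1-\frac UW.
\]
Here $\sigma=2\xi/h$ has a positive derivative, so $\cE>0$ by \eqref{Epos}. Newton's formula gives
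\[
A:=G*U=\frac{\xi W}3+\int_r^\infty sU\,ds=\frac{\xi W}3+\frac\beta6h^{n+1}.
\]
Since $\triangle U(0)=-6$, we get $\Lambda=\beta$. Using $\triangle U=-6h^{n-1}+\frac{4(n-1)}n\xi h^{n-2}$, we compute
\[
A\triangle U+\beta U^2=-m\,rU',\qquad m=\frac{2(n-1)}n\,\frac Ah-W.
\]
By \eqref{Hid},
\[
\cN_\beta(W(r))=\frac{3\Phi'}{r^3}\int_0^r\big(m(r)-m(s)\big)\,|U'(s)|\,s^3\,ds.
\]
So $\cN_\beta\ge0$ if $m$ increases, and $\cN_\beta\le0$ if $m$ decreases. From $\partial_\xi A=-W/6$ and $\partial_\xi W=-3\delta W/(2\xi)$ we obtain
\begin{equation}\label{mprime}
\frac hW\,\partial_\xi m=\frac{3\delta}\sigma-\frac{n-1}{3n}\Big(1-\frac\sigma n\Big)+\frac{n-1}{n(n+1)}(1-\delta).
\end{equation}

Let $n=26$. Bernoulli's inequality gives
\[
\frac WU=3\int_0^1\Big(1+\frac\sigma{2n}(1-s^2)\Big)^ns^2\,ds\ge1+\frac\sigma5,
\]
so $\delta\ge\sigma/(5+\sigma)$. Hence \eqref{mprime} is at least $\frac3{5+\sigma}-\frac{25(26-\sigma)}{2028}$. This is positive, because $25(5+\sigma)(26-\sigma)\le25\cdot\frac{31^2}4<3\cdot2028$.

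Let $n=-6$. We have $r\delta'=(1-\delta)(\sigma-3\delta)$ and $r\sigma'=2\sigma(1-\sigma/12)$. Wherever $r>0$ and $\delta\ge\sigma/5$,
\[
r\delta'\le\tfrac25\sigma(1-\sigma/5)<\tfrac15r\sigma'.
\]
Both functions vanish at $r=0$, so $\delta\le\sigma/5$ everywhere. Hence \eqref{mprime} is at most
\[
\frac35-\frac7{18}\Big(1+\frac\sigma6\Big)-\frac7{30}\Big(1-\frac\sigma5\Big)\le-\frac1{45}.
\]
Finally, $r^2\triangle U/U=\sigma^2-\sigma-r\sigma'$ and $\Phi'=\sigma(1-\delta)/(3\delta)$. So \eqref{lapP} gives
\[
\cD/U=\sigma^2/\delta-\sigma-r\sigma'\ge2\sigma>0.
\]
The required decay of $U$ is clear.
\end{proof}

\subsection{Barriers from the self-similar equation}
For $\beta\ge1$ and $c\ge0$, let $(U,A)$ be the smooth radial solution of
\begin{equation}\label{ode}
A\triangle U+\beta U^2+c\,rU'=0,\qquad-\triangle A=U,\qquad U(0)=A(0)=1.
\end{equation}
It exists near $r=0$ by a contraction argument for the integral equations. It depends continuously on $(\beta,c)$ on every compact interval where it exists with $A>0$. Put
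\[
B=(rA)'=1-\int_0^rsU\,ds,
\]
and let $[0,\rho)$ be the maximal interval on which $U>0$ and $B>0$. On this interval $A=B+r^2W/3$ is positive and decreasing. Also
\[
\Big(r^2U'\exp\int_0^r\frac{cs}A\,ds\Big)'<0,
\]
so $U'<0$. If $\rho<\infty$, then $A(\rho)>0$, the solution continues past $\rho$, and $U'(\rho)<0$. Each pair $(\beta,c)$ is thus of exactly one of four types:
\[
\begin{array}{ll}
\text{I: }\ \rho<\infty,\ U(\rho)=0<B(\rho);\qquad&\text{II: }\ \rho<\infty,\ B(\rho)=0<U(\rho);\\[2pt]
\text{III: }\ \rho<\infty,\ U(\rho)=B(\rho)=0;&\text{IV: }\ \rho=\infty.
\end{array}
\]
In type I the zero of $U$ is simple, and in type II the zero of $B$ is simple. So types I and II are open sets of parameters. In type III the function $U$ changes sign at $\rho$, so the complement of type IV is open as well.

We need two restrictions on $c$.
\begin{itemize}
\item In type IV we have $c>0$. Otherwise $U$ would be positive and superharmonic, so $U\ge C^{-1}/r$ for large $r$, contradicting $\int_0^\infty rU\,dr\le1$.
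\item In types I and III we have $c<(\beta-1)/3$. Indeed, averaging \eqref{ode} over $\{r<\rho\}$ by means of \eqref{weq} gives $3cW=3AU'/\rho+(\beta-1)Z<(\beta-1)W$ at $r=\rho$.
\end{itemize}

\begin{lemma}\label{lem:shoot}
Let $\beta\ge1$. Either some pair $(\beta',c)$ with $\beta'\ge\beta$ is of type {\rm III}, or some pair $(\beta,c)$ with $c\le(\beta-1)/3$ is of type {\rm IV}.
\end{lemma}

\begin{proof}
First take $c=0$ and a large parameter $\beta_1>\beta$. In the variable $\sqrt{\beta_1}\,r$, the system becomes $A\triangle U+U^2=0$, $-\triangle A=U/\beta_1$. As $\beta_1\to\infty$ we have $A,B\to1$ locally uniformly, and $U$ tends to the solution of $\triangle\Theta+\Theta^2=0$ with $\Theta(0)=1$.

This solution has a zero, which is necessarily simple. Indeed, if $\Theta$ stayed positive, it would be superharmonic, so $\Theta\ge C^{-1}/r$ for large $r$. But $-\Theta'\ge r\Theta^2/3$ gives $\Theta\le6/r^2$. Hence $(\beta_1,0)$ is of type I for large $\beta_1$.

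Now move along straight segments from $(\beta_1,0)$ to $(\beta,0)$, and then to $(\beta,(\beta-1)/3)$. The endpoint is not of type I. The first point which is not of type I cannot be of type II, by openness. So it is of type III or IV, and in the latter case it lies on the second segment.
\end{proof}

\begin{lemma}\label{lem:ode}
In types {\rm III} and {\rm IV}, the function $\sigma=-rU'/U$ has $\sigma'>0$ on $(0,\rho)$ and tends to $\infty$ as $r\to\rho$. In type {\rm III}, $U1_{r<\rho}$ is a lower barrier for $\beta$. In type {\rm IV}, $U$ is an upper barrier for $\beta-\nu(\beta-1)$, where $\nu=\lim_{r\to\infty}B\in[0,1)$.
\end{lemma}

\begin{proof}
Let $k=r^2/A$. This function is increasing and at least $r^2$, and \eqref{ode} becomes
\begin{equation}\label{riccati}
r\sigma'=\sigma^2-\sigma+k(\beta U-c\sigma).
\end{equation}

We first show that $\sigma$ is unbounded. This is clear in type III. In type IV we have $c>0$ and $U\to0$. If $\sigma$ were bounded, \eqref{riccati} would give $r\sigma'\le-1$ whenever $r$ is large and $\sigma\ge\frac12$. Then $\sigma\le\frac12$ eventually, contradicting $\int_0^\infty rU\,dr\le1$.

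Let $r_1$ be the first point where $\sigma=1$. There $\sigma'\ge0$, so $\beta U\ge c$ at $r_1$, and hence on $(0,r_1)$. On this interval $r^2U^2/A$ is increasing. Integrating $-(r^2U')'\le\beta r^2U^2/A$ therefore gives $\sigma<\beta kU$. Thus
\[
r\sigma'\ge(1-\sigma)(\beta kU-\sigma)>0\qquad\text{on }(0,r_1).
\]

Suppose next that $\sigma'(r_2)=0$ and $\sigma_2=\sigma(r_2)\ge1$. By \eqref{riccati}, $\beta U-c\sigma_2\le0$ at $r_2$. So $k(\beta U-c\sigma_2)$ decreases on $[r_2,\rho)$, and the constant $\sigma_2$ is a supersolution of \eqref{riccati} there. This contradicts the unboundedness of $\sigma$. Hence $\sigma'>0$ throughout, and $\cE>0$ by \eqref{Epos}.

Put $\nu=0$ in type III. In both types, the profile $U1_{r<\rho}$ has potential $A-\nu$ on $[0,\rho)$, because the two functions have the same derivative and the same value at $0$. So $\Lambda=(1-\nu)\beta$. In \eqref{Hid} we have $H=-c\,rU'$, so the left side vanishes and
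\[
\frac A{r^2}\,\cD=\Phi\,\cE+(\beta-1)(\Phi'\sz-\Phi^2).
\]
Both terms on the right are non-negative by \eqref{gain}, and the first is positive. So $\cD>0$. In type III the identity says $\cN_\beta=0$, and we have a lower barrier.

In type IV we have $r^2\sa=A-\nu\le(1-\nu)A$. Hence $\cN_{\beta'}\le0$ and $\Lambda\le\beta'$ for $\beta'=1+(1-\nu)(\beta-1)$. Since $\sigma\to\infty$, $U$ decays faster than any power. For large $r$ we have $\triangle U=U(c\sigma-\beta U)/A>0$, so $r^2|U'|$ decreases. This gives $r|U'(r)|\le2U(r/2)$, which completes the proof.
\end{proof}

\section{The Implications}\label{sec:impl}

\subsection{Proof of Theorem \ref{thm:main}}
Define
\[
\alpha_*=\sup\{\beta\ge1:\text{ there is a lower barrier for }\beta\}.
\]
By Lemma \ref{lem:explicit}, $\alpha_*\ge\frac{26}9$.

\emph{Proof of} (i). Let $\alpha<\alpha_*$, and choose a lower barrier for some $\beta>\alpha$. Put $K_0=2\|u_0\|_\infty/w_\rho$. For small $t_0>0$, Proposition \ref{prop:local} gives $0<u(t_0)\le w_\rho K_0$. Hence $\Phi(w/K_0)=0$ at time $t_0$, and Proposition \ref{prop:lower} applies with data $u(t_0)$. Letting $t_0\to0$, we obtain
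\[
\|u(t)\|_\infty\le\Big(\frac{w_\rho}{2\|u_0\|_\infty}+(\beta-\alpha)w_\rho\,t\Big)^{-1}.
\]
This proves (i). By Lemma \ref{lem:explicit} and Proposition \ref{prop:upper}, solutions blow up for $\alpha>\frac{18}5$. Therefore $\alpha_*\le\frac{18}5$.

\emph{Proof of} (iii). Let $\alpha_*<\beta<\alpha$. By Lemma \ref{lem:ode} and the definition of $\alpha_*$, no pair $(\beta',c)$ with $\beta'\ge\beta$ is of type III. Lemma \ref{lem:shoot} then gives a pair $(\beta,c)$ of type IV. This yields an upper barrier for a parameter at most $\beta$, and Proposition \ref{prop:upper} applies.

\emph{Proof of} (ii). For $\beta<\alpha_*$ there is no pair of type IV, since Lemma \ref{lem:ode} and Proposition \ref{prop:upper} would then contradict (i). So Lemma \ref{lem:shoot} provides pairs $(\beta_n,c_n)$ of type III with $\beta_n\le\alpha_*$ and $\beta_n\to\alpha_*$. As $c_n<(\beta_n-1)/3$, we may assume $c_n\to c$. By openness, the pair $(\alpha_*,c)$ is of type III or IV. Let $U_n$ be the corresponding lower barriers. We claim that, uniformly for large $n$,
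\begin{equation}\label{uniform}
U_n(r)\le Ce^{-r^3/C},\qquad\text{and hence}\qquad\Phi_n(w)\le Ce^{-1/(Cw)}.
\end{equation}
The second bound follows from the first, because $W_n\ge C^{-1}\la r\ra^{-3}$ uniformly in $n$.

If the limit is of type III, the radii $\rho_n$ are bounded and the first bound is trivial. If it is of type IV, then $c>0$. Choose $r_1$ at which the limit solution has $\sigma>4$ and $\alpha_*U<c$. For large $n$, monotonicity gives $\sigma_n>4$ and $\beta_nU_n<c_n$ on $[r_1,\rho_n)$. Thus $U_n\le Cr^{-4}$, and $A_n=G*U_n\le C/r$. Now \eqref{riccati} and $\sigma_n'>0$ give
\[
\sigma_n\ge\frac{3c_nr^2}{4A_n}\ge C^{-1}r^3\qquad\text{on }[r_1,\rho_n),
\]
which proves \eqref{uniform}.

Let $u$ be the solution with $\alpha=\alpha_*$, and fix $0<t_1<t_2<T^*$. On $[t_1,t_2]$ there is $\eta>0$ such that $u\ge\eta$ for $r\le1$ and $a\ge\eta/r$ for $r\ge1$. Put $\tau=t-t_1$ and $v=\eta\exp(-\lambda r^3/\tau)$. For $r\ge1$ and $\lambda\ge2(t_2-t_1)$,
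\[
\partial_tv=\frac{\lambda r^3}{\tau^2}\,v,\qquad\triangle v=\Big(\frac{9\lambda^2r^4}{\tau^2}-\frac{12\lambda r}\tau\Big)v\ge\frac{3\lambda^2r^4}{\tau^2}\,v.
\]
So $\partial_tv\le a\triangle v$ there when $\lambda$ is large. The maximum principle gives $u(t_2)\ge C^{-1}e^{-C\la r\ra^3}$. We also have $w(t_2)\le C\la r\ra^{-3}$. By \eqref{uniform}, there is a $K_0>u(t_2,0)$, independent of $n$, such that
\[
u(t_2)>K_0\Phi_n\big(w(t_2)/K_0\big)\qquad\text{everywhere.}
\]
Choose $\alpha_n<\beta_n$ with $\alpha_n\to\alpha_*$. By Proposition \ref{prop:lower}, the solutions with parameter $\alpha_n$ and data $u(t_2)$ are global and bounded by $K_0$. By Proposition \ref{prop:local}(d), they converge to $u(t_2+\cdot)$ as long as $u$ exists. Hence $u\le K_0$ on $[t_2,T^*)$, and $T^*=\infty$.

\emph{The self-similar solution.} In the proof of (iii) we found, for every $\beta>\alpha_*$, a pair $(\beta,c)$ of type IV with $c\le(\beta-1)/3$. Type IV is a closed condition, so some pair $(\alpha_*,c)$ is of type IV. If $\nu>0$ for this pair, then Lemma \ref{lem:ode} and Proposition \ref{prop:upper} would give blow-up at $\alpha=\alpha_*$, contrary to (ii). So $\nu=0$, which means $A=G*U$. By \eqref{ode}, $U(e^{-ct}x)$ then solves \eqref{eq} with $\alpha=\alpha_*$, and $U\in\Xr$.

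Conversely, a solution of this form has constant $L^\infty$ norm. By (i) and (iii), it can exist only for $\alpha=\alpha_*$. \qed

\subsection{Proof of Theorem \ref{thm:general}}
Let $p=\frac52$. For $\omega=1$ or $\omega=\la x\ra^p$, the integral $\int\omega u^p$ is locally bounded in time. Apply Lemma \ref{lem:third} to cut-offs of $\psi=\omega^{1/2}u^{(p+1)/2}$. Since $\frac13(\frac{p+1}p)^2=\frac{49}{75}$, we get for every $\eta>0$
\[
\int\omega u^{p+1}\le\Big(\frac{49}{75}+\eta\Big)\int\omega a|\nabla u^{p/2}|^2+C_\eta\int a\,u^p\,\frac{|\nabla\omega|^2}\omega.
\]
The hypothesis $\alpha<\frac{458}{245}$ says exactly that
\[
\frac{49}{75}(p\alpha-1)<\frac{12}5=\frac{4(p-1)}p.
\]
With $\omega=1$, \eqref{energy} therefore shows that $\|u(t)\|_p$ is non-increasing. With $\omega=\la x\ra^p$, it gives
\begin{equation}\label{weighted}
\frac d{dt}\int\la x\ra^pu^p\le C\|a\|_\infty\int\la x\ra^pu^p.
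\end{equation}

Suppose that $T^*<\infty$. After shifting time, we may assume that $u_0$ is continuous and positive. All constants below are uniform on $[0,T^*)$. We have
\[
\frac d{dt}\|u\|_1\le\alpha\|u\|_1^{1/3}\|u\|_p^{5/3},
\]
so the mass is bounded. Since $p>\frac32$, it follows that $a\le C$. Then \eqref{weighted} gives $\|\la x\ra u\|_p\le C$.

The function $\zeta=(1-r^2)^2$ satisfies $\triangle\zeta\ge-75\zeta$ in the unit ball. So $C^{-1}e^{-75t\sup a}\zeta$ is a subsolution of $\partial_tv=a\triangle v$ which lies below $u$. This yields $a\ge C^{-1}\la x\ra^{-1}$.

We finish with the iteration of Moser and Alikakos \cite{A}. For $q\ge2$ put $f=\la x\ra^{-1/2}u^{q/2}$. By \eqref{energy}, the lower bound on $a$, and H\"older's inequality,
\[
\frac d{dt}\int u^q\le-C^{-1}\|\nabla f\|_2^2+C\|f\|_2^2+q\alpha\,\|\la x\ra u\|_{5/2}\,\|f\|_{10/3}^2.
\]
The Gagliardo--Nirenberg inequalities give
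\[
\|f\|_2\le C\|\nabla f\|_2^{3/5}\|f\|_1^{2/5},\qquad\|f\|_{10/3}\le C\|\nabla f\|_2^{21/25}\|f\|_1^{4/25}.
\]
By Young's inequality we conclude that
\[
\frac d{dt}\int u^q\le Cq^7\Big(\int u^{q/2}\Big)^2,
\]
with $C$ independent of $q$. Let $y_j$ be the maximum of $\|u_0\|_1$, $\|u_0\|_\infty$ and $\sup_{t<T^*}\|u(t)\|_{2^j}$. Then $y_0<\infty$, and $y_j\le(C2^{7j})^{2^{-j}}y_{j-1}$ for $j\ge1$. Hence the $y_j$ are bounded, so $u$ is bounded on $[0,T^*)$. This contradicts Proposition \ref{prop:local}(a). \qed

\end{document}
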